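\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathsf D}
\newcommand{\fs}{\mathfrak s}
\newcommand{\mF}{\mathcal F}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mR}{\mathcal R}
\newcommand{\tV}{\widetilde V}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A Rearrangement Principle for the Schur Complement of the Dirac Operator and its Application to the Symmetry of Optimal Potentials}
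\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Dolbeault, Gontier, Pizzichillo and Van Den Bosch asked whether the potentials of given $L^p$ norm which minimise the lowest gap eigenvalue of the Dirac operator on $\R^d$, $d\ge2$, are radial.
We prove a rearrangement inequality for the Schur complement of the Dirac operator and deduce that the answer is affirmative in the whole spectral gap if $p\ge C_0d^2\log d$, with an absolute constant $C_0$, and in an upper part of the gap for every $p>d$.
In the same range, every least action solution of the Dirac equation with Kerr nonlinearity has the form of the usual radial ansatz.
\end{abstract}

\section{Introduction}

Symmetric decreasing rearrangement is the standard way to find the shape of a potential which minimises an eigenvalue.
For the Schr\"odinger operator it rests on the inequalities
\begin{equation}\label{eq:classical}
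 \int|\nabla\phi|^2\ \ge\ \int\bigl|\nabla|\phi|\bigr|^2\ \ge\ \int\bigl|\nabla|\phi|^*\bigr|^2 ,
\end{equation}
where the star denotes the rearrangement.
They reduce Keller's problem, that is, the minimisation of the lowest eigenvalue of $-\Delta-V$ for given $\|V\|_p$, to a problem for radial functions, see \cite{Kel61}, \cite{LT76}.

The subject of this paper is the same problem for the Dirac operator
\[
 H_0-V\,=\,-i\D+m\beta-V,\qquad \D=\sum_{j=1}^d\alpha_j\partial_j,\qquad m>0,\quad d\ge2 .
\]
This operator is not semibounded and its resolvent does not preserve positivity, so the classical argument is not available.

The relativistic Keller problem was introduced by Dolbeault, Gontier, Pizzichillo and Van Den Bosch \cite{DGPV24}.
They showed that optimal potentials exist for every energy $\la\in(-m,m)$ and that they have the form $V=|\psi|^{2/(p-1)}$, where
\begin{equation}\label{eq:NLD}
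 H_0\psi-|\psi|^{\frac2{p-1}}\psi\,=\,\la\psi .
\end{equation}
They solved the case $d=1$ explicitly.
For $d\ge2$ they left open whether an optimal potential is radial, and whether $\psi$ has the lowest angular momentum and the least number of oscillations.
They supported this by numerical computations.

Symmetry is known for some related problems.
Borrelli, Malchiodi and Wu \cite{BMW21} classified the ground states of \eqref{eq:NLD} in the conformally invariant case $m=\la=0$, $p=d$.
Ammari and Qiu \cite{AQ26} proved a Faber-Krahn inequality for planar Dirac operators with infinite mass boundary conditions.
Chen, Guo and Zeng \cite{CGZ26} studied the uniqueness of ground states of the Dirac-Coulomb system close to the nonrelativistic limit.
On the other hand, the computations of Gontier and Van Den Bosch \cite{GV26} indicate that optimal potentials need not be radial if $V$ is replaced by the Lorentz scalar $V\beta$.
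We know of no symmetry result for the problem of \cite{DGPV24} with $d\ge2$ which holds throughout the gap.

Variational principles for eigenvalues in gaps are due to Griesemer and Siedentop \cite{GS99} and to Dolbeault, Esteban and S\'er\'e \cite{DES00}.
We take the point of view of Winklmeier \cite{Win08}, see also \cite{KLT04}.
There a block operator matrix with dominant off-diagonal entries is replaced by the semibounded form of its Schur complement, and eigenvalues are estimated by trial vectors in the first component alone.
For $H_0-V$ this form is
\begin{equation}\label{eq:form}
 \fs_V[\phi]\,=\,\int\frac{|\D\phi|^2}{m+\la+V}+(m-\la-V)|\phi|^2 .
\end{equation}
It does not obey an analogue of \eqref{eq:classical} in an obvious way, because the weight is not constant and $|\D\phi|$ is not a pointwise upper bound for $|\nabla|\phi||$.

Our idea is to replace $V$ by its $L^p$ mean over the level sets of $|\phi|$.
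The weight then becomes a function of $|\phi|$, and for such weights the first inequality in \eqref{eq:classical} can be recovered by adding a divergence.
The error caused by the averaging is absorbed by the remainders in the two inequalities.
This gives a rearrangement principle for $\fs_V$ when $V$ is small compared with $m+\la$ (Theorem~\ref{thm:rearr}).
For the whole gap we rearrange a function of both components of the eigenfunction, chosen so that $V$ is almost constant on its level sets.

The main result is Theorem~\ref{thm:main}.
It states that if
\[
 p\,\ge\,C_0\,d^2\log d\qquad\text{or}\qquad \|V\|_\infty\,\le\,\frac{m+\la}{16(d+1)},
\]
then an optimal potential $V$ is, up to a translation, radial and strictly decreasing, and its eigenfunctions for the eigenvalue $\la$ are
\[
 \psi(x)\,=\,f(|x|)\,\xi+i\,g(|x|)\Bigl(\alpha\cdot\frac x{|x|}\Bigr)\xi,\qquad \beta\xi=\xi,\quad f,g>0 .
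\]
This is the ansatz commonly used for nonlinear Dirac equations, see \cite{Wak66}.
The first condition does not involve $\la$, so for these exponents both questions of \cite{DGPV24} are answered at every energy.
The second condition holds for every $p>d$ if $\la$ is close enough to $m$.
For the remaining pairs $(p,\la)$ we do not settle the questions.

Several ingredients are classical.
The divergence mentioned above is the Lichnerowicz formula, which was used with weights by Hijazi \cite{Hij86} and by Frank and Loss \cite{FL22}.
We also use a refined Kato inequality, cf.\ \cite{CGH00}, and the argument behind Kato's inequality \cite{Kat72}.
Averages of a coefficient over level sets appear in the work of Alvino and Trombetti \cite{AT78} on scalar equations.

Section~\ref{sec:schur} relates optimal potentials to the form \eqref{eq:form}.
The rearrangement principle is proved in Section~\ref{sec:rearr}.
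In Section~\ref{sec:appl} it is applied to the Keller problem, first for small potentials and then for large exponents.

\section{The Schur complement and optimal potentials}\label{sec:schur}

Let $N=2^{\lfloor(d+1)/2\rfloor}$ and let $\alpha_1,\dots,\alpha_d,\beta$ be anticommuting Hermitian $N\times N$ matrices whose squares are the identity.
Then $\D^2=\Delta$, and $|(\alpha\cdot v)\xi|=|v|\,|\xi|$ for $v\in\R^d$, $\xi\in\C^N$.
The $\alpha_j$ interchange the eigenspaces $E_\pm=\ker(\beta\mp1)$, and we write $\psi=\psi_++\psi_-$ accordingly.
Integrals without a domain are taken over $\R^d$.
Throughout, $p>d\ge2$, $\la\in(-m,m)$, and
\[
 a_0=m+\la,\qquad b_0=m-\la,\qquad k=\frac1{p-1},\qquad q=\frac{2p}{p+1},\qquad q'=\frac{2p}{p-1}.
\]
The resolvent $R=(H_0-\la)^{-1}$ maps $H^{-1/2}$ to $H^{1/2}$, so it is bounded from $L^q$ to $L^{q'}$.

We need the following facts from \cite[Section 2]{DGPV24}.
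For $0\le V\in L^p$ the operator $H_0-V$ is selfadjoint on $H^1$, the operator $K_V=\sqrt VR\sqrt V$ is compact, and $\la$ is an eigenvalue of $H_0-V$ if and only if $1$ is an eigenvalue of $K_V$.
Define
\[
 \nu\,=\,\nu(\la)\,:=\,\inf\{\|V\|_p\,:\,V\ge0,\ \la\text{ is an eigenvalue of }H_0-V\}.
\]
A potential at which the infimum is attained is called \emph{optimal}.
Since $V$ may be divided by the largest eigenvalue of $K_V$, the number $\nu(\la)$ is the quantity $\alpha_D(\la,p)$ of \cite{DGPV24}.
By \cite[Theorem 1.1]{DGPV24}, optimal potentials exist, and $\nu$ is positive, continuous and strictly decreasing with $\nu(\la)\to0$ as $\la\to m$.
The inverse function of $\nu$ is the minimum of the lowest gap eigenvalue for given $\|V\|_p$.
So the minimisers in Keller's problem are optimal in our sense.

For bounded $V\ge0$ we consider the form $\fs_V$ of \eqref{eq:form} on $H^1(\R^d,E_+)$.
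For a real function $v$ and a unit vector $\xi\in E_+$ we have $|\D(v\xi)|=|\nabla v|$, and we write $\fs_V[v]:=\fs_V[v\xi]$.
The next proposition is the part of the variational principle that we need.

\begin{proposition}\label{prop:positive}
\begin{enumerate}
\item[\rm(i)] $(w,Rw)\le\nu^{-1}\|w\|_q^2$ for all $w\in L^q$.
\item[\rm(ii)] If $V\ge0$ is bounded and $\|V\|_p\le\nu$, then $\fs_V\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $\|V\|_p=\nu$, then $K_V\le1$.
Indeed, if $\mu>1$ were an eigenvalue of $K_V$, then $\la$ would be an eigenvalue of $H_0-V/\mu$.
For $V=\nu(|w|/\|w\|_q)^{q/p}$ we obtain $(w,Rw)\le\int_{\{w\ne0\}}|w|^2/V=\nu^{-1}\|w\|_q^2$.

(ii) Let $T=-i\D$.
For $w\in L^2$ and $\phi\in H^1(\R^d,E_+)$ we have
\begin{equation}\label{eq:frobenius}
 (w,Rw)\,\ge\,2\re(w_+,\phi)-b_0\|\phi\|_2^2-a_0^{-1}\|T\phi-w_-\|_2^2 .
\end{equation}
To see this, note that $\psi=Rw$ solves $b_0\psi_++T\psi_-=w_+$ and $T\psi_+-a_0\psi_-=w_-$.
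Hence $\phi=\psi_+$ is a critical point of the concave right hand side, and its value there is $(w,Rw)$.

Now choose $w=V\Psi$ with $\Psi=\phi+(a_0+V)^{-1}T\phi$.
By (i) and H\"older's inequality, the left hand side of \eqref{eq:frobenius} is at most $\int V|\Psi|^2$.
The right hand side equals $\int V|\Psi|^2-\fs_V[\phi]$.
\end{proof}

We call a function \emph{regular} if it belongs to $W^{2,t}(\R^d)$ for all $t\in[2,\infty)$.
A regular function is $C^1$ with bounded gradient and tends to zero at infinity.
The following proposition is essentially contained in \cite{DGPV24}.
We prove it because we need it for every optimal potential and every eigenfunction.

\begin{proposition}\label{prop:EL}
Let $V$ be optimal and $0\ne\psi\in\ker(H_0-V-\la)$.
Then $\psi$ is regular, and after multiplication of $\psi$ by a positive constant we have $V=|\psi|^{2k}$.
\end{proposition}

\begin{proof}
For $w=V\psi$ we have $\psi=Rw$ and
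\[
 \int V|\psi|^2=(w,Rw)\le\nu^{-1}\|w\|_q^2\le\int V|\psi|^2 .
\]
Equality in H\"older's inequality gives $V^p=cV|\psi|^2$ with $c>0$.
Equality in Proposition~\ref{prop:positive}~(i) shows that $Rw$ is a multiple of $|w|^{q-2}w$, so $\psi=0$ almost everywhere on $\{V=0\}$.
Thus $V^{p-1}=c|\psi|^2$.

The operator $R$ maps $L^t$ to $W^{1,t}$ for $1<t<\infty$.
Since $p>d$, finitely many iterations of $\psi=R(V\psi)$ yield $\psi\in L^\infty$.
Then $\psi\in W^{1,t}$ for $2\le t<\infty$.
The map $z\mapsto|z|^{2k}z$ is $C^1$, so $V\psi\in W^{1,t}$ and $\psi\in W^{2,t}$.
\end{proof}

For an eigenfunction normalised in this way we put
\[
 \phi=\psi_+,\quad \chi=-i\psi_-,\quad f=|\phi|,\quad g=|\chi|,\quad a=a_0+V,\quad b=V-b_0 .
\]
The eigenvalue equation and an integration by parts give
\begin{equation}\label{eq:system}
 \D\phi=-a\chi,\qquad \D\chi=b\phi,\qquad V^{p-1}=f^2+g^2,\qquad \fs_V[\phi]=0 .
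\end{equation}

\section{Rearrangement principle for the form $\fs_V$}\label{sec:rearr}

Let $\mF$ be the set of nonnegative Lipschitz functions in $H^1(\R^d)$.
If $F\in\mF$, then also $F^*\in\mF$.
We identify radial functions with their profiles.
For $s>0$ let $\tau_*(s)=|{F^*}'(r)|$ if $F^*$ takes the value $s$ at exactly one radius $r$ and is differentiable there.
In all other cases, and for $s=0$, let $\tau_*(s)=0$.
Then $|\nabla F^*|=\tau_*(F^*)$ almost everywhere.

Let $Z\ge0$ be measurable and bounded.
By the Radon-Nikodym theorem there is a Borel function $\langle Z\rangle$ on $(0,\infty)$, the \emph{level mean} of $Z$, such that
\[
 \int_{\{F>0\}}c(F)\,Z\,=\,\int_{\{F>0\}}c(F)\,\langle Z\rangle(F)\qquad\text{for all Borel functions }c\ge0 .
\]
If $Z$ lies between two Borel functions of $F$, we choose $\langle Z\rangle$ between these functions everywhere.

For a locally bounded Borel function $\tV:[0,\infty)\to[0,\infty)$ with $\tV(0)=0$ we define
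\[
 h(s)=\frac1{a_0+\tV(s)},\qquad \omega(s)=\frac2{s^2}\int_0^s\sigma h(\sigma)\,d\sigma,\qquad \rho_*(s)=s^2+h(s)^2\tau_*(s)^2 .
\]
The function $\omega$ is locally Lipschitz on $(0,\infty)$ and $s\omega'=2(h-\omega)$.
When $\tV$, $h$, $\omega$, $\tau_*$, $\rho_*$ appear without argument, they are evaluated at $F(x)$.
Given a function $u\ge0$ on $\{F>0\}$, we set
\begin{gather*}
 \tau=|\nabla F|,\qquad U=u\tV,\qquad \fs^*=\fs_{\tV(F^*)}[F^*],\\
 \mM=h\tau^2-\tfrac12h(\tau-\tau_*)^2+(b_0-\tV)F^2-\frac{u^p-1}p\,\rho_*\tV .
\end{gather*}

\begin{lemma}\label{lem:PS}
Let $\gamma>0$ and assume that $\int_{\{F>0\}}c(F)u^p=\gamma^p\int_{\{F>0\}}c(F)$ for all Borel functions $c\ge0$. Then
\[
 \int_{\{F>0\}}\mM\ \ge\ \fs^*+\frac12\int h(\tau-\tau_*)^2-\frac{\gamma^p-1}p\int\rho_*\tV .
\]
\end{lemma}

\begin{proof}
The coarea formula and the isoperimetric inequality give
\[
 \int h\tau_*\tau\,\ge\,\int h(F^*)\tau_*(F^*)|\nabla F^*|\,=\,\int h\tau_*^2 ,
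\]
where the last step uses that $F$ and $F^*$ are equimeasurable.
Therefore $\int h\tau^2\ge\int h\tau_*^2+\int h(\tau-\tau_*)^2$.
It remains to note that $\fs^*=\int h\tau_*^2+(b_0-\tV)F^2$ and to apply the assumption with $c=\rho_*\tV$.
\end{proof}

For a regular $\phi:\R^d\to\C^N$ we write $f=|\phi|$ and
\[
 y=|\D\phi|,\qquad Q=|\nabla\phi|^2-|\nabla f|^2,\qquad X_j=\re\langle\phi,\partial_j\phi\rangle-\re\langle\alpha_j\phi,\D\phi\rangle .
\]
Clearly $y^2\le d|\nabla\phi|^2$ and $|X|\le f(|\nabla f|+y)$.

\begin{lemma}\label{lem:X}
\begin{enumerate}
\item[\rm(i)] $\dv X=|\nabla\phi|^2-y^2$.
\item[\rm(ii)] On $\{f>0\}$ we have $Q=f^2|\nabla(\phi/f)|^2$, and $z=f|\D(\phi/f)|$ satisfies
\[
 (y-|\nabla f|)^2\le z^2\le dQ,\qquad 2f^{-1}\nabla f\cdot X=|\nabla f|^2+z^2-y^2 .
\]
\item[\rm(iii)] If $F\in\mF$ and $F\ge f$, then $\int_{\{F>0\}}\dv(\omega(F)X)=0$.
\end{enumerate}
\end{lemma}

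\begin{proof}
(i) follows from $\D^2=\Delta$.

(ii) Let $e=\phi/f$.
The formula for $Q$ holds because $\re\langle e,\partial_je\rangle=0$, and $z^2\le dQ$ is the Cauchy-Schwarz inequality.
We have $\D\phi=(\alpha\cdot\nabla f)e+f\D e$, which gives the lower bound for $z$ and $X_j=-f^2\re\langle\alpha_je,\D e\rangle$.
The last identity follows by expanding $y^2$.

(iii) The field $X$ lies in $W^{1,1}$ and $\omega_j=\omega(\max\{F,1/j\})$ is bounded and Lipschitz, so $\int\dv(\omega_jX)=0$.
Moreover, $\omega_j\le1/a_0$ and $|\nabla\omega_j\cdot X|\le2a_0^{-1}\tau(|\nabla f|+y)$, and $\dv X=0$ almost everywhere on $\{F=0\}$.
Now let $j\to\infty$.
\end{proof}

The following pointwise estimate is the core of the argument.
We put $\eps=\frac1{4(d+1)}$ and consider the conditions
\begin{itemize}
\item[(A1)] $|\omega-h|\le\eps h$;
\item[(A2)] $h\,|U-\tV|\le\eps$;
\item[(A3)] $\dfrac{u^p-1}p\ \ge\ u-1+\dfrac{2h\tV}\eps\,(u-1)^2$.
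\end{itemize}

\begin{proposition}\label{prop:pointwise}
Let $\phi$ be regular and $F\in\mF$.
At almost every point where $F=f>0$ and {\rm(A1), (A2), (A3)} hold, we have
\begin{equation}\label{eq:pointwise}
 \dv(\omega X)+\frac{y^2}{a_0+U}+(b_0-U)f^2\ \ge\ \mM+\frac h4\,Q+hf^2(U-\tV)^2
\end{equation}
and
\begin{equation}\label{eq:ytau}
 (y-\tau_*)^2\,\le\,(d+1)\bigl(Q+(\tau-\tau_*)^2\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Almost everywhere on $\{F=f\}$ we have $\nabla F=\nabla f$.
Hence $|y-\tau_*|\le\sqrt{dQ}+|\tau-\tau_*|$ by Lemma~\ref{lem:X}, which gives \eqref{eq:ytau}.
The same lemma and (A1) yield
\begin{align*}
 \dv(\omega X)&=\omega(\tau^2+Q-y^2)+(h-\omega)(\tau^2+z^2-y^2)\\
 &=h(\tau^2-y^2)+\omega Q+(h-\omega)z^2\ \ge\ h(\tau^2-y^2)+\tfrac34hQ .
\end{align*}
Let $v=U-\tV$.
By convexity, $(a_0+U)^{-1}\ge h-h^2v$.
So the left hand side of \eqref{eq:pointwise} is at least
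\[
 h\tau^2+\tfrac34hQ+(b_0-\tV)f^2-v\rho_*-h^2v\,(y^2-\tau_*^2).
\]
Condition (A3) gives
\[
 -v\rho_*\ \ge\ -\frac{u^p-1}p\,\rho_*\tV+\frac{2h}\eps\,\rho_*v^2 .
\]
From (A2), $h^2\tau_*^2\le\rho_*$ and \eqref{eq:ytau} we obtain
\begin{align*}
 h^2|v|\,|y^2-\tau_*^2|&\le h^2|v|(y-\tau_*)^2+2h^2|v|\,\tau_*|y-\tau_*|\\
 &\le2\eps h(y-\tau_*)^2+\frac h\eps\,\rho_*v^2\ \le\ \frac h2\bigl(Q+(\tau-\tau_*)^2\bigr)+\frac h\eps\,\rho_*v^2 .
\end{align*}
Since $\rho_*/\eps\ge f^2$, these estimates add up to \eqref{eq:pointwise}.
\end{proof}

For small potentials the proposition applies everywhere.
No equation for $\phi$ is needed in this case.

\begin{theorem}\label{thm:rearr}
Let $V\in L^p$ with $0\le V\le\frac{a_0}{16(d+1)}$, and let $\phi:\R^d\to E_+$ be regular.
Put $F=f=|\phi|$ and $\tV=\langle V^p\rangle^{1/p}$ on $(0,\infty)$.
Then $\|\tV(f^*)\|_p\le\|V\|_p$ and
\[
 \fs_V[\phi]\ \ge\ \fs_{\tV(f^*)}[f^*]+\int_{\{f>0\}}h\Bigl(\tfrac14Q+\tfrac12(\tau-\tau_*)^2+f^2(V-\tV)^2\Bigr).
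\]
\end{theorem}

\begin{proof}
We have $\int\tV(f^*)^p=\int_{\{f>0\}}V^p$.
Let $u=V/\tV$ where $\tV>0$, and $u=1$ elsewhere.
Then $U=V$ almost everywhere on $\{f>0\}$, and the assumption of Lemma~\ref{lem:PS} holds with $\gamma=1$.

The functions $V$ and $\tV$ take values in $[0,\eps a_0/4]$.
This implies (A1), (A2) and $2h\tV/\eps\le\frac12$.
As $(u^p-1)/p$ is nondecreasing in $p$, it is at least $(u^2-1)/2=u-1+\frac12(u-1)^2$.
So (A3) holds as well.
Now integrate \eqref{eq:pointwise} and use Lemma~\ref{lem:X}~(iii) and Lemma~\ref{lem:PS}.
\end{proof}

Close to the lower end of the gap we need one more estimate.
It says that slow decay of $F^*$ at low levels contributes to $\fs^*$.

\begin{lemma}\label{lem:slow}
Assume that $\fs_{\tV(F^*)}\ge0$ and that there is an $s_0>0$ such that $\tV(s)\le b_0/2$ and $h(\sigma)\ge h(s)/2$ for $0<\sigma\le s\le s_0$.
Let
\[
 \Sigma=\{s\in(0,s_0]\,:\,100\,h(s)\tau_*(s)^2\le b_0s^2\}.
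\]
Then $b_0\int_{\{F\in\Sigma\}}F^2\le16\,\fs^*$.
\end{lemma}

\begin{proof}
By equimeasurability we may assume that $F=F^*$.
Let $S=\{F\in\Sigma\}$, and define the radial Lipschitz function $\zeta$ by $\zeta(0)=0$ and $\zeta'=\frac14\sqrt{b_0/h}\;\mathbf 1_S$.
Put $Z=1-e^{-2\zeta}$ and $P=h\tau_*^2+(b_0-\tV)F^2$.
On $S$ we have $2h\tau_*F\zeta'\le\frac1{20}b_0F^2$ and $hF^2\zeta'^2=\frac1{16}b_0F^2$.
Hence the inequality $\fs_{\tV(F)}[Fe^{-\zeta}]\ge0$ gives
\[
 \fs^*\ \ge\ \int ZP-\Bigl(\frac1{20}+\frac1{16}\Bigr)\int_S(1-Z)\,b_0F^2 .
\]
Where $Z>0$ we have $F\le s_0$, so that $P\ge\frac14b_0F^2+\sqrt{hb_0}\,F\tau_*$.
By Fubini's theorem and the assumption on $h$,
\begin{align*}
 \int_0^\infty Z\sqrt{hb_0}\,F\tau_*\,r^{d-1}dr
 &=\int_0^\infty Z'(r)\int_r^\infty\sqrt{hb_0}\,F|F'|\,t^{d-1}dt\,dr\\
 &\ge\int_0^\infty Z'\sqrt{hb_0/2}\ \frac{F^2}2\,r^{d-1}dr
 =\frac1{4\sqrt2}\int_0^\infty\mathbf 1_S(1-Z)\,b_0F^2r^{d-1}dr .
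\end{align*}
Since $\frac1{4\sqrt2}-\frac1{20}-\frac1{16}>\frac1{16}$, we obtain $\fs^*\ge\int_S\bigl(\frac14Z+\frac1{16}(1-Z)\bigr)b_0F^2$.
The assertion follows.
\end{proof}

\section{Application to the Keller problem}\label{sec:appl}

We now state the main theorem.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ with the following property.
Let $p>d\ge2$, $m>0$, $\la\in(-m,m)$, and let $V$ be an optimal potential.
Assume that one of the conditions
\begin{itemize}
\item[\rm(K1)] $p\ge C_0\,d^2\log d$,
\item[\rm(K2)] $\|V\|_\infty\le\dfrac{m+\la}{16(d+1)}$
\end{itemize}
holds.
Then, after a translation, $V$ is a strictly decreasing function of $r=|x|$, and
\begin{equation}\label{eq:ansatz}
 \ker(H_0-V-\la)=\Bigl\{f(r)\,\xi+i\,g(r)\Bigl(\alpha\cdot\frac xr\Bigr)\xi\ :\ \xi\in E_+\Bigr\},
\end{equation}
where $f,g>0$ on $(0,\infty)$, $g(0)=0$ and
\begin{equation}\label{eq:ODE}
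 f'=-(V+\la+m)g,\qquad g'+\frac{d-1}r\,g=(V+\la-m)f,\qquad V=(f^2+g^2)^{\frac1{p-1}} .
\end{equation}
For every $p>d$ there is a $\la_0<m$ such that {\rm(K2)} holds for all optimal potentials with $\la\in[\la_0,m)$.
\end{theorem}

In the rest of the proof $V$ is optimal, $\psi$ is an eigenfunction normalised as in Proposition~\ref{prop:EL}, and we use the notation of \eqref{eq:system}.
In particular, $y=ag$.
Under either condition we shall show that the remainder terms of Section~\ref{sec:rearr} vanish.
The next proposition derives the symmetry from this.
It uses the theorem of Brothers and Ziemer \cite{BZ88}: if $0\le v\in H^1$ has compact support, $\|\nabla v\|_2=\|\nabla v^*\|_2$, and the set $\{\nabla v^*=0,\ 0<v^*<\sup v\}$ has measure zero, then $v$ is a translate of $v^*$.

\begin{proposition}\label{prop:rigid}
Let $F=f$ and suppose that, for some function $\tV$ as in Section~\ref{sec:rearr},
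\begin{equation}\label{eq:equality}
 Q=0,\qquad|\nabla f|=\tau_*(f),\qquad V=\tV(f)\qquad\text{almost everywhere on }\{f>0\}.
\end{equation}
Then, after a translation, $V$ is radial and strictly decreasing, and $\psi$ has the form \eqref{eq:ansatz} with $|\xi|=1$ and functions $f,g$ as in Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Almost everywhere on $\{f=0\}$ we have $\D\phi=0$, hence $g=0$ and $V=0$.
On $\{f>0\}$, Lemma~\ref{lem:X}~(ii) gives $y=|\nabla f|$.
It follows that $\|\tV(f^*)\|_p=\nu$ and $\fs^*=\fs_V[\phi]=0$.
By Proposition~\ref{prop:positive}, $f^*$ minimises $\fs_{\tV(f^*)}$.
So $g_*=-h(f^*){f^*}'\ge0$ satisfies
\[
 (r^{d-1}g_*)'=r^{d-1}\bigl(\tV(f^*)-b_0\bigr)f^*,\qquad r>0 .
\]
By \eqref{eq:system} and \eqref{eq:equality} we have $\tV(f)^{p-1}=\rho_*(f)$ almost everywhere.
By equimeasurability the same identity holds with $f^*$ in place of $f$.
Thus $(f^*,g_*)$ is a $C^1$ solution of \eqref{eq:ODE} on $(0,\infty)$.

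Suppose that $g_*(r_1)=0$ for some $r_1>0$.
Then $g_*'(r_1)=0$, so the constant pair $(f^*(r_1),0)$ solves \eqref{eq:ODE}.
The right hand side of this system is locally Lipschitz, hence $f^*$ is constant.
This is impossible because $0\ne f^*\in L^2$.
Therefore $g_*>0$, ${f^*}'<0$ and $f^*>0$.

By \eqref{eq:equality}, the functions $(f-s)_+$ and $(f^*-s)_+$ have the same Dirichlet integral for every $s>0$.
By the theorem of Brothers and Ziemer, $f$ is a translate of $f^*$, and we may assume that $f=f^*$.
In particular, $f>0$ everywhere, so $Q=0$ shows that $\phi=f\xi$ with a constant unit vector $\xi\in E_+$.
Then $\chi=-\D\phi/a=g_*(\alpha\cdot x/r)\xi$, and $g_*(0)=0$ because $f$ is radial and $C^1$.
Finally, \eqref{eq:ODE} gives
\[
 \tfrac12(f^2+g^2)'=-2mfg-\frac{d-1}r\,g^2<0 .\qedhere
\]
\end{proof}

If \eqref{eq:equality} is known for every normalised eigenfunction, then \eqref{eq:ansatz} follows.
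Indeed, each eigenfunction is then centred at the unique maximum point $0$ of $V$.
So $\psi\mapsto\psi(0)$ maps the eigenspace injectively into $E_+$.
On the other hand, by \eqref{eq:ODE} every $\xi\in E_+$ yields an eigenfunction.

\subsection{Small potentials}

\begin{proof}[Proof of Theorem~\ref{thm:main} under condition {\rm(K2)}]
We apply Theorem~\ref{thm:rearr} to $\phi$.
The left hand side is zero by \eqref{eq:system}, and $\fs_{\tV(f^*)}[f^*]\ge0$ by Proposition~\ref{prop:positive}.
So the remainder vanishes, which is \eqref{eq:equality}.

To prove the last assertion of the theorem, write $\psi=H_0^{-1}(V+\la)\psi$.
The convolution kernel of $H_0^{-1}$ lies in $L^t$ for $1\le t<d/(d-1)$.
With constants depending only on $d,p,m$ we therefore have
\[
 \|\psi\|_\infty\le C\bigl(\nu\|\psi\|_\infty+\|\psi\|_{2p}\bigr),\qquad
 \|\psi\|_{2p}\le\|\psi\|_{q'}^{k}\,\|\psi\|_\infty^{1-k}.
\]
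If $C\nu\le\frac12$, it follows that $\|V\|_\infty=\|\psi\|_\infty^{2k}\le C'\|\psi\|_{q'}^{2k}=C'\nu$.
This tends to zero as $\la\to m$.
\end{proof}

\subsection{Large exponents}

For large $p$ the potential $V=(f^2+g^2)^k$ is almost a function of $f$, except where $g/f$ is much larger or much smaller than expected.
We treat these two sets separately and show in the end that both are empty.

Let $\delta=\delta_0d^{-2}$, where $0<\delta_0\le1/400$ is an absolute constant to be chosen small enough.
We assume that
\begin{equation}\label{eq:plarge}
 k\log(2/\delta^2)\,\le\,\delta ;
\end{equation}
in particular $k\le\delta\le1/1600$.
Once $\delta_0$ is fixed, \eqref{eq:plarge} follows from (K1) with a suitable $C_0$.
All constants in the symbols $O(\cdot)$ below are absolute.

For $t\ge0$ and $s\ge0$ define
\[
 \theta(t)=\delta\,\frac{a_0+t^k}{2m+t^k},\qquad\Theta(t)=t\,\theta(t),\qquad W(s)=\bigl(\Theta^{-1}(s^2)\bigr)^k .
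\]
The function $\theta$ is increasing and smaller than $\delta$.
For $t>0$ we have $t\theta'/\theta=k\bigl(\frac{t^k}{a_0+t^k}-\frac{t^k}{2m+t^k}\bigr)$, and hence
\begin{equation}\label{eq:Theta}
 \theta\le\Theta'\le(1+k)\theta,\qquad|t\,\Theta''|\le3k\theta .
\end{equation}
The function $W$ is an increasing bijection of $[0,\infty)$, and
\begin{equation}\label{eq:W}
 \delta\,W(s)^{p-1}\bigl(a_0+W(s)\bigr)=s^2\bigl(2m+W(s)\bigr),\qquad
 W(\sigma)\ge(\sigma/s)^{2k}\,W(s)\quad\text{for }\sigma\le s .
\end{equation}
We put
\[
 G=\Theta(g^2)^{1/2},\qquad F=\max\{f,G\},\qquad U=\max\{V,\ \delta^{2k}W(F)\}.
\]
Then $F\in\mF$ and $F^2\le V^{p-1}$, and $\Omega=\{F>0\}$ is the set where $\psi\ne0$.
From now on $W$ without argument means $W(F)$.
Both $f^2$ and $g^2$ are at most $W^{p-1}$, so
\begin{equation}\label{eq:U}
 \delta^{2k}W\,\le\,U\,\le\,2^kW .
\end{equation}
The two exceptional sets are the open sets
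\[
 \Omega_1=\{G>f\},\qquad\Omega_2=\{U>V\}.
\]
They are disjoint, since $W=g^{2k}\le V$ on $\Omega_1$.
Let
\[
 I=\int V^p=\nu^p,\qquad I_2=b_0\int_{\Omega_2}f^2,\qquad\gamma^p=I^{-1}\int U^p,\qquad\tV=\gamma^{-1}\langle U^p\rangle^{1/p},
\]
with $\tV(0)=0$, and let $u=U/\tV$.
The next lemma shows in particular that $\gamma$ is finite.

\begin{lemma}\label{lem:averages}
\begin{enumerate}
\item[\rm(i)] On $\Omega_2$ we have $W\le2\delta b_0$ and $ag^2\le2\delta b_0f^2$.
\item[\rm(ii)] $I_2\le I$ and $1\le\gamma^p\le1+2\delta I_2/I$.
\item[\rm(iii)] $e^{-\delta}W(s)\le\tV(s)\le e^\delta W(s)$ and $\omega(s)/h(s)=1+O(\delta)$ for $s>0$, and $u=1+O(\delta)$ on $\Omega$.
\item[\rm(iv)] If $\delta_0$ is small enough, then {\rm(A1), (A2), (A3)} hold on $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $\Omega_2$ we have $F=f$ and $V<U=\delta^{2k}W\le W$.
By \eqref{eq:W},
\[
 (f^2+g^2)(a_0+W)\,<\,U^{p-1}(a_0+W)\,=\,\delta f^2(a_0+W+b_0).
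\]
Dropping $g^2$ gives $a_0+W\le2\delta b_0$.
The right hand side is therefore at most $2\delta b_0f^2$.
This proves (i) and shows that $U^p\le2\delta b_0f^2$ on $\Omega_2$.

(ii) From $\fs_V[\phi]=0$ we get $b_0\int f^2\le\int Vf^2\le I$.
Moreover, $I\le\int U^p\le I+2\delta I_2$.

(iii) By (ii) we have $1\le\gamma\le2^k$.
So \eqref{eq:U} and \eqref{eq:plarge} give the bounds for $\tV$ and $u$.
For $\sigma\le s$, the monotonicity of $W$ and \eqref{eq:W} yield
\[
 e^{-\delta}\,\le\,h(\sigma)\bigl(a_0+W(s)\bigr)\,\le\,e^\delta(s/\sigma)^{2k}.
\]
Hence $e^{-\delta}\le\omega(s)(a_0+W(s))\le e^\delta/(1-k)$.

(iv) Conditions (A1) and (A2) follow from (iii) and $h\tV\le1$.
We have $t^{p-1}-1\ge(t-1)/k$ for $t\ge1$, and $1-t^{p-1}\ge(1-t)/(k+1-t)$ for $0\le t\le1$.
Therefore
\[
 \frac{u^p-1}p-(u-1)=\int_1^u(t^{p-1}-1)\,dt\ \ge\ \frac{(u-1)^2}{2(k+|u-1|)} .
\]
Since $k+|u-1|=O(\delta)$, this implies (A3).
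\end{proof}

On $\Omega$ we consider the function
\[
 \mL=\dv(\omega(F)X)+\frac{y^2}a-bf^2 .
\]
By Lemma~\ref{lem:X}~(iii) and \eqref{eq:system} we have $\int_\Omega\mL=0$.
Since $V\le U$, Proposition~\ref{prop:pointwise} gives
\begin{equation}\label{eq:good}
 \mL\ \ge\ \mM+\frac h4\,Q+hf^2(U-\tV)^2\qquad\text{almost everywhere on }\Omega\setminus\Omega_1 .
\end{equation}
On $\Omega_1$ we have $F=G$, and the gradient of $G$ has to be controlled by the second equation in \eqref{eq:system}.

\begin{lemma}\label{lem:steep}
If $\delta_0$ is small enough, then
\[
 \int_{\Omega_1}\mL\ \ge\ \int_{\Omega_1}\mM+\frac1{16d}\int_{\Omega_1}\frac{|\nabla\phi|^2}a .
\]
\end{lemma}

\begin{proof}
All pointwise estimates in this proof refer to $\Omega_1$.
We write $n=|\nabla\phi|$ and $\theta=\theta(g^2)$, and we denote by $\mathcal E$ any term which is $O(d\delta)(n^2+\tau^2)$.
We have $U=V$, so by Lemma~\ref{lem:averages}
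\[
 ah=1+O(\delta),\qquad a\omega=1+O(\delta),\qquad aG\,\omega'(G)=O(\delta).
\]
Since $g^{2k}\le V$, we have $\theta\le\delta a/(a+b_0)$.
Together with $f<G$, $|b|\le a+b_0$ and $y^2\le dn^2$ this gives
\begin{equation}\label{eq:lower}
 \theta|b|\le a,\qquad a|b|f^2\le a(a+b_0)G^2\le\delta y^2\le d\delta n^2 .
\end{equation}
By \eqref{eq:Theta},
\begin{equation}\label{eq:tau}
 \sqrt\theta\,|\nabla g|\,\le\,\tau\,\le\,(1+k)\sqrt\theta\,|\nabla g| .
\end{equation}

First we estimate $\mL$ and $\mM$.
By Lemma~\ref{lem:X}~(i) and $|X|\le G(n+y)$,
\begin{equation}\label{eq:L1}
 a\mL=a\omega n^2+(1-a\omega)y^2+a\omega'\,\nabla G\cdot X-abf^2=n^2+\mathcal E .
\end{equation}
The last term of $\mM$ satisfies
\[
 -\frac{u^p-1}p\,\rho_*\tV\ \le\ \frac1p\bigl(\tV F^2+h\tau_*^2\bigr)\ \le\ \frac1p\bigl(\tV F^2+2h\tau^2+2h(\tau-\tau_*)^2\bigr).
\]
As $p\ge4$, it follows that
\begin{equation}\label{eq:M1}
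 a\mM\,\le\,(1+2/p)\,ah\tau^2+ab_0G^2\,=\,\tau^2+\mathcal E .
\end{equation}

Next we consider the vector field $Y=\frac12\omega(G)\nabla(G^2-f^2)$.
Let $J_j=\re\langle\alpha_j\phi,\chi\rangle$, so that $|J|\le fg$.
Applying $\D$ to the two equations in \eqref{eq:system}, we find
\[
 \tfrac12\Delta f^2=n^2-abf^2-\nabla V\cdot J,\qquad
 \tfrac12\Delta g^2=|\nabla\chi|^2-abg^2+\nabla V\cdot J .
\]
From $V=(f^2+g^2)^k$ and $f|\nabla g|\le G|\nabla g|\le g\tau$ we get
\[
 |\nabla V|\,|J|\,\le\,2kV\bigl(g|\nabla f|+f|\nabla g|\bigr)\,\le\,2ky\,(n+\tau)\,=\,\mathcal E .
\]
Thus $\frac12\Delta f^2=n^2+\mathcal E$.
By \eqref{eq:Theta}, \eqref{eq:lower} and \eqref{eq:tau},
\[
 \tfrac12\Delta G^2=\tfrac12\Theta'(g^2)\,\Delta g^2+2\Theta''(g^2)\,g^2|\nabla g|^2\ \ge\ \theta|\nabla\chi|^2+\mathcal E .
\]
Lemma~\ref{lem:X}~(ii), applied to $\chi$, gives
\[
 |\nabla\chi|^2\ \ge\ |\nabla g|^2+\frac1d\bigl(|\nabla g|-|b|f\bigr)^2\ \ge\ \Bigl(1+\frac1{2d}\Bigr)|\nabla g|^2-b^2f^2 ,
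\]
and $\theta b^2f^2=\mathcal E$ by \eqref{eq:lower}.
Finally, $a\omega'\,\nabla G\cdot(G\nabla G-f\nabla f)=\mathcal E$.
Altogether,
\begin{equation}\label{eq:Y1}
 a\dv Y\ \ge\ \Bigl(1+\frac1{2d}\Bigr)\tau^2-n^2+\mathcal E .
\end{equation}
We have $(1-\frac1{4d})(1+\frac1{2d})\ge1+\frac1{8d}$.
So \eqref{eq:L1}, \eqref{eq:M1} and \eqref{eq:Y1} yield
\begin{equation}\label{eq:sum}
 a\Bigl(\mL+\Bigl(1-\frac1{4d}\Bigr)\dv Y-\mM\Bigr)\ \ge\ \frac{n^2+\tau^2}{8d}+\mathcal E\ \ge\ \frac{n^2}{16d},
\end{equation}
provided that $\delta_0=d^2\delta$ is small enough.

It remains to show that $\int_{\Omega_1}\dv Y\le0$.
The formulae above show that $|\dv Y|$ is bounded by a multiple of $|\psi|^2+|\nabla\psi|^2$, so it is integrable.
The Lipschitz functions $\eta_j=\min\{1,(j(G^2-f^2)-1)_+\}$ have compact support in $\Omega_1$ and increase to $1$ on $\Omega_1$.
Since $\nabla\eta_j\cdot Y\ge0$, we have $\int\eta_j\dv Y\le0$.
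Let $j\to\infty$ and integrate \eqref{eq:sum}, divided by $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} under condition {\rm(K1)}]
Fix $\delta_0$ as in Lemmas~\ref{lem:averages} and~\ref{lem:steep}, and $C_0$ so that \eqref{eq:plarge} holds.
By construction $\|\tV(F^*)\|_p=\nu$.
Hence the form $\fs_{\tV(F^*)}$ is nonnegative by Proposition~\ref{prop:positive}, and all terms in
\[
 \mR:=\fs^*+\frac12\int h(\tau-\tau_*)^2+\int_{\Omega\setminus\Omega_1}h\Bigl(\tfrac14Q+f^2(U-\tV)^2\Bigr)+\frac1{16d}\int_{\Omega_1}\frac{|\nabla\phi|^2}a
\]
are nonnegative.
The level mean of $u^p$ is $\gamma^p$.
So $\int_\Omega\mL=0$, \eqref{eq:good}, Lemma~\ref{lem:steep} and Lemma~\ref{lem:PS} imply
\[
 \mR\ \le\ \frac{\gamma^p-1}p\int\rho_*\tV .
\]
H\"older's inequality and $F^2\le V^{p-1}$ give $\int\tV F^2\le I$.
Consequently,
\[
 \int\rho_*\tV\ \le\ \int\bigl(\tV F^2+h\tau_*^2\bigr)\ \le\ \fs^*+2I .
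\]
With Lemma~\ref{lem:averages}~(ii) we arrive at
\begin{equation}\label{eq:R1}
 \mR\ \le\ \frac{2\delta}p\,(\fs^*+2I_2).
\end{equation}

Now we bound $I_2$ by $\mR$.
Define $s_0$ by $W(s_0)=2\delta b_0$.
By Lemma~\ref{lem:averages}~(iii) the assumptions of Lemma~\ref{lem:slow} are satisfied, and by Lemma~\ref{lem:averages}~(i) we have $F\le s_0$ on $\Omega_2$.
So the part of $\Omega_2$ where $F\in\Sigma$ contributes at most $16\,\fs^*$ to $I_2$.
On the rest of $\Omega_2$ we have
\[
 h\tau_*^2>\frac{b_0f^2}{100},\qquad hy^2=ah\cdot ag^2\le4\delta b_0f^2\le\frac{b_0f^2}{400},
\]
because $ah\le(a_0+U)h\le2$ by (A2).
There \eqref{eq:ytau} gives
\[
 b_0f^2\ \le\ 400\,h(y-\tau_*)^2\ \le\ 400(d+1)\,h\bigl(Q+(\tau-\tau_*)^2\bigr).
\]
Hence $I_2\le1600(d+1)\mR$.
Since $\delta\le1/1600$, inequality \eqref{eq:R1} becomes $\mR\le5(d+1)p^{-1}\mR$.
The number $\mR$ is finite, and $p>5(d+1)$ by \eqref{eq:plarge}.
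Thus $\mR=0$ and $I_2=0$.

The sets $\Omega_1$ and $\Omega_2$ are open, $|\nabla\phi|^2\ge a^2g^2/d>0$ on $\Omega_1$, and $f>0$ on $\Omega_2$.
So both sets are empty, that is, $F=f$ and $U=V$.
Now $\mR=0$ implies \eqref{eq:equality}, and Proposition~\ref{prop:rigid} completes the proof.
\end{proof}

\subsection{Ground states of the nonlinear Dirac equation}

Equation \eqref{eq:NLD} is the Euler-Lagrange equation of the action
\[
 \mathcal A(\psi)=\frac12\bigl(\psi,(H_0-\la)\psi\bigr)-\frac1{q'}\int|\psi|^{q'} .
\]
By a \emph{ground state} we mean a nonzero solution in $H^1$ whose action is least among all such solutions.

\begin{corollary}\label{cor:NLD}
Let $p\ge C_0d^2\log d$ and $\la\in(-m,m)$, or let $p>d$ and $\la\in[\la_0,m)$.
Then ground states of \eqref{eq:NLD} exist.
Up to a translation, each of them has the form \eqref{eq:ansatz} with $|\xi|=1$ and a positive solution $(f,g)$ of \eqref{eq:ODE}.
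\end{corollary}

\begin{proof}
If $\psi\ne0$ is a solution and $V=|\psi|^{2k}$, then $\la$ is an eigenvalue of $H_0-V$, and $\mathcal A(\psi)=\frac1{2p}\|V\|_p^p\ge\frac1{2p}\nu^p$.
Equality holds if and only if $V$ is optimal, and this case occurs by Proposition~\ref{prop:EL}.
Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
In the range of Corollary~\ref{cor:NLD}, the best constant $\nu(\la)$ in the Keller estimate of \cite{DGPV24} is the minimum of $\|V\|_p$ over the positive solutions of \eqref{eq:ODE} which give $H^1$ spinors.
By \eqref{eq:ansatz}, the eigenvalue $\la$ of an optimal potential has multiplicity $N/2$.
It is simple for $d=2$ and has only the spin degeneracy for $d=3$.
\end{remark}

\begin{remark}
The constant $C_0$ can be computed from the proof, but it is large and we have not tried to optimise it.
For $d<p<C_0d^2\log d$, the symmetry of optimal potentials which violate (K2) remains open.
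We also make no claim about the uniqueness of the positive solution of \eqref{eq:ODE}.
\end{remark}

\end{document}
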